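\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PRK}{\textup{\textsc{prk}}}
\newcommand{\lprk}{\lambda^{\PRK}}
\newcommand{\absurd}{\mathrel{\blacktriangleright\!\!\blacktriangleleft}}
\newcommand{\cl}{{\bigcirc}}
\newcommand{\IC}{\mathsf{IC}}
\newcommand{\inj}{\mathsf{in}}

\title{A Short Proof of Strong Normalization\\
for Classical Proofs and Refutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof that the $\lprk$-calculus of Barenbaum
and Freund is strongly normalizing, extensionality rule included.
It uses one predicate on terms, defined as termination of a relation that
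extends reduction, and one closure lemma that covers all term constructors.
It needs no translation and no reducibility candidates, and its only external
ingredient is the existence of fixed points of monotone maps on a powerset.
We also give a short proof of Kripke completeness for the underlying logic.
\end{abstract}

\section{Introduction}

Constructive logic asks that a proof of a disjunction reveal which disjunct
holds. Nelson~\cite{Nelson} made the dual demand, that a refutation of a
conjunction reveal which conjunct fails. Classical reasoning meets neither
demand. The system $\PRK$ of Barenbaum and Freund~\cite{BF21} accommodates both
kinds of reasoning by letting a formula $A$ be affirmed or denied either
\emph{strongly} ($A^+$, $A^-$) or \emph{classically} ($A^\oplus$, $A^\ominus$).
Its proof terms form the $\lprk$-calculus, in which the classical modes behave
as function types:
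\[
  A^\oplus \approx A^\ominus \to A^+
  \qquad\qquad
  A^\ominus \approx A^\oplus \to A^- .
\]
The central theorem of~\cite{BF21} is that $\lprk$ is strongly normalizing.
Tait's definition of reducibility by induction on types~\cite{Tait} does not
apply as it stands, since each of $A^\oplus$ and $A^\ominus$ refers to the other.

We know of two proofs. The original one translates $\lprk$ into System~F with
recursive type constraints, checks that the constraints are positive and that
reduction is simulated, and invokes Mendler's normalization
theorem~\cite{Mendler}. The extensionality rule $\eta$ then takes a separate
postponement argument. The later proof~\cite{BF23}, which also covers
second-order quantifiers, adapts Mendler's method directly, by developing a
theory of reducibility candidates for the calculus.

In this paper we derive the theorem of~\cite{BF21}, with $\eta$, from two short
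lemmas. Independently, we shorten the proof of the main semantic result
of~\cite{BF21}, completeness for Kripke models. Only definitions are taken from
that paper.

\medskip
\noindent{\bf Reducing and Opening Terms.}
Fix any set $X$ of terms, and allow two moves on a term. One may reduce it or,
if it is built by an introduction rule, one may \emph{open} it: pass to an
immediate subterm, replacing the bound variable, if there is one, by a member
of~$X$. Let $W(X)$ be the set of terms from which one cannot move forever.
Whatever $X$ is, this set has the closure properties usually required of a
reducibility candidate, simply because it is defined by termination. So there is
no class of candidates to single out, and nothing to verify for each connective.
The first lemma finds a set with $G=W(G)$, by the fixed-point idea
of~\cite{Mendler,BF23}. The result is a version of Prawitz's strong
validity~\cite{Prawitz}. The second lemma shows that every term constructor
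preserves~$G$.

\medskip
\noindent{\bf Structure of This Paper.}
Section~\ref{sec:system} ({\bf The Calculus}) recalls the definitions.
Section~\ref{sec:sn} ({\bf Strong Normalization}) contains the whole proof of the
main theorem. Section~\ref{sec:kripke} ({\bf Kripke Completeness}) treats the
semantics, and does not depend on Section~\ref{sec:sn}.
Section~\ref{sec:conclusion} ({\bf Conclusion}) compares the arguments with
earlier ones.

\section{The System $\PRK$ and the $\lprk$-Calculus}
\label{sec:system}

In this section we recall the terms (Def.~\ref{def:terms}) and reduction rules
(Def.~\ref{def:reduction}) of~\cite{BF21}, in a notation that states each pair of
dual rules once.

\emph{Pure propositions} are given by
$A ::= \alpha \mid A\land A \mid A\lor A \mid \neg A$.
A \emph{proposition}, or \emph{type}, $P,Q,\dots$ is either \emph{strong}, of the
form $A^+$ or $A^-$, or \emph{classical}, of the form $A^\oplus$ or $A^\ominus$.
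Its \emph{level} is the number of symbols of~$A$. The letter $S$ always denotes a
strong type. The \emph{opposite} $P^\sim$ is obtained by exchanging $+$ with $-$
and $\oplus$ with $\ominus$. The \emph{classical projection} $\cl P$ is obtained
by turning $+$ into $\oplus$ and $-$ into $\ominus$.

Non-atomic strong types come in three kinds. Each has one or two
\emph{components} $S_i$:
\[
\begin{array}{l|ll|ll}
  \text{kind} & S & S_i & S & S_i \\ \hline
  \text{product}  & (A_1\land A_2)^+ & A_i^\oplus  & (A_1\lor A_2)^-  & A_i^\ominus \\
  \text{sum}      & (A_1\lor A_2)^+  & A_i^\oplus  & (A_1\land A_2)^- & A_i^\ominus \\
  \text{negation} & (\neg A_1)^+     & A_1^\ominus & (\neg A_1)^-     & A_1^\oplus
\end{array}
\]
Components are classical, have smaller level than $S$, and satisfy
$(S^\sim)_i=(S_i)^\sim$.

\begin{definition}[Terms]
\label{def:terms}
There are infinitely many variables of each type. The other terms are built as
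follows:
\[
\renewcommand{\arraystretch}{2.4}
\begin{array}{l@{\qquad}c@{\qquad}c}
  S\text{ a product:} &
  \dfrac{t_1:S_1 \quad t_2:S_2}{\langle t_1,t_2\rangle:S} &
  \dfrac{t:S}{\pi_i\,t:S_i}
  \\
  S\text{ a sum:} &
  \dfrac{t:S_i}{\inj_i\,t:S} &
  \dfrac{t:S \quad s_1:Q \quad s_2:Q}{\delta\,t\,[x_1.s_1][x_2.s_2]:Q}
  \\
  S\text{ a negation:} &
  \dfrac{t:S_1}{\nu\,t:S} &
  \dfrac{t:S}{\mu\,t:S_1}
  \\
  \text{any }S\text{:} &
  \dfrac{t:S}{\IC_x.\,t:\cl S} &
  \dfrac{t:\cl S \quad s:(\cl S)^\sim}{t\bullet s:S}
  \qquad
  \dfrac{t:S \quad s:S^\sim}{t\absurd s:Q}
\end{array}
\]
Here $\delta$ binds a variable $x_i:S_i$ in $s_i$, and $\IC$ binds a variable
$x:(\cl S)^\sim$ in~$t$. Thus all bound variables have classical type. Terms are
taken up to renaming of bound variables, and substitutions preserve types and
avoid capture. The terms $\langle t_1,t_2\rangle$, $\inj_i\,t$, $\nu\,t$ and
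$\IC_x.\,t$ are \emph{canonical}. The \emph{level} of a term is the level of its
type.
\end{definition}

For $t$ and $s$ of opposite classical types, $t\bowtie s$ abbreviates
$(t\bullet s)\absurd(s\bullet t)$.

\begin{definition}[Reduction]
\label{def:reduction}
The relation $\to$ is the closure under all contexts of the rules:
\[
\begin{array}{lrcl@{\qquad}lrcl}
  (\mathsf{proj}) & \pi_i\langle t_1,t_2\rangle &\to& t_i &
  (\mathsf{abs})  & \langle t_1,t_2\rangle\absurd\inj_i\,s &\to& t_i\bowtie s
  \\
  (\mathsf{neg})  & \mu(\nu\,t) &\to& t &
  (\mathsf{abs})  & \inj_i\,t\absurd\langle s_1,s_2\rangle &\to& t\bowtie s_i
  \\
  (\mathsf{beta}) & (\IC_x.\,t)\bullet s &\to& t[x:=s] &
  (\mathsf{abs})  & \nu\,t\absurd\nu\,s &\to& t\bowtie s
  \\
  (\mathsf{case}) & \delta(\inj_i\,t)[x_1.s_1][x_2.s_2] &\to& s_i[x_i:=t] &
  (\mathsf{eta})  & \IC_x.\,(t\bullet x) &\to& t
\end{array}
\]
In $\mathsf{eta}$, the variable $x$ is not free in~$t$. In $\mathsf{abs}$, the
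right-hand side is formed at the type of the left-hand side. This is the calculus
$\lprk_\eta$. Omitting $\mathsf{eta}$ gives $\lprk$.
\end{definition}

By inspection of the rules, reduction preserves types, creates no free variables,
and is stable under substitution: $t\to t'$ implies $t[x:=s]\to t'[x:=s]$.

We regard every subterm as annotated with its type. The annotations determine the
signs that decorate term constructors in~\cite{BF21}. A derivation of
$\Gamma\vdash t:P$ in that paper provides an annotation of $t$, and each
reduction sequence from $t$ lifts, step by step, to the annotated term. Hence no
generality is lost.

\section{Strong Normalization of $\lprk$}
\label{sec:sn}

In this section we construct a set of \emph{good} terms (Lem.~\ref{lem:fix}), show
that every constructor preserves it (Lem.~\ref{lem:closure}), and deduce strong
normalization (Thm.~\ref{thm:sn}). We use the Knaster--Tarski
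theorem~\cite{Tarski} in its simplest form: an inclusion-preserving map $F$ from a
powerset to itself has a fixed point, for instance
$\bigcup\{X \mid X\subseteq F(X)\}$.

\begin{definition}[Parts and successors]
\label{def:parts}
Let $X$ be a set of terms. The \emph{$X$-parts} of a term $t$ are obtained from
its immediate subterms $r$ as follows. If the outermost constructor of $t$ binds
no variable in $r$, take $r$ itself. If it binds $x$ in $r$, take $r[x:=s]$ for
every $s\in X$ of the same type as~$x$.

The \emph{$X$-successors} of $t$ are its one-step reducts and, if $t$ is
canonical, its $X$-parts. We write $W(X)$ for the set of terms that start no
infinite chain of $X$-successors.
\end{definition}

Enlarging $X$ can only add successors, so $W$ reverses inclusions.

\begin{lemma}[Fixed point]
\label{lem:fix}
There is a set of terms $G$ such that $G=W(G)$.
\end{lemma}
\begin{proof}
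Let $\Lambda_n^\oplus$ and $\Lambda_n^\ominus$ be the sets of terms of level $n$
whose type has the form $A^\oplus$ and $A^\ominus$, respectively. Passing to an
$X$-successor either keeps the type, or changes it from $\cl S$ to $S$, or changes
it from $S$ to a component, which has smaller level. Only the second kind of step
uses a member of $X$, and that member has type $(\cl S)^\sim$. Therefore:
\begin{itemize}
\item[$(*)$]
  $W(X)\cap\Lambda_n^\oplus$ depends only on $X\cap\Lambda_n^\ominus$ and on the
  members of $X$ of classical type and level less than~$n$. The same holds with
  $\oplus$ and $\ominus$ exchanged.
\end{itemize}
We choose sets $C_n^\oplus\subseteq\Lambda_n^\oplus$ and
$C_n^\ominus\subseteq\Lambda_n^\ominus$ by recursion on~$n$. Let $H$ be the union
of the sets chosen at smaller levels. For $Y\subseteq\Lambda_n^\ominus$ and
$Z\subseteq\Lambda_n^\oplus$, put
\[
  f(Y)=W(H\cup Y)\cap\Lambda_n^\oplus,
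  \qquad
  g(Z)=W(H\cup Z)\cap\Lambda_n^\ominus .
\]
Both maps reverse inclusions, so $f\circ g$ preserves them. Let $C_n^\oplus$ be a
fixed point of $f\circ g$ and let $C_n^\ominus=g(C_n^\oplus)$, so that also
$C_n^\oplus=f(C_n^\ominus)$.

Let $C$ be the union of all the chosen sets, and let $G=W(C)$. By $(*)$,
\[
  G\cap\Lambda_n^\oplus=f(C_n^\ominus)=C_n^\oplus,
  \qquad
  G\cap\Lambda_n^\ominus=g(C_n^\oplus)=C_n^\ominus
\]
at each level~$n$. So $G$ and $C$ have the same members of classical type. Only
these are ever substituted, whence $W(G)=W(C)=G$.
\end{proof}

Fix such a set $G$ and call its members \emph{good}. From now on, ``part'' and
``successor'' mean $G$-part and $G$-successor. Since $G=W(G)$, good terms are
strongly normalizing, and
\begin{center}
\emph{a term is good if and only if all its successors are good.}
\end{center}
In particular variables, which have no successors, are good.

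\begin{lemma}[Closure]
\label{lem:closure}
If all the parts of a term are good, then the term is good.
\end{lemma}
\begin{proof}
Call a term \emph{ready} if all its parts are good. The \emph{rank} of a term other
than a variable is the level of its leftmost immediate subterm. A reduction step
is \emph{internal} if it takes place inside an immediate subterm.

Internal steps preserve rank. They also preserve readiness: by stability under
substitution, each part of the new term is a part of the old term or a reduct of
one. Moreover, a ready term admits no infinite sequence of internal steps. Indeed,
its immediate subterms are among its parts (substitute $x$ for $x$), so they are
strongly normalizing.

Suppose that some ready term $t$ is not good, and take one of least rank. By
performing internal steps for as long as the term can be kept outside $G$, we may
assume that \emph{every one-step internal reduct of $t$ is good}. The parts of $t$
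are good as well. So $t$ must have a step $t\to u$ at the root with $u$ not good.
We show that no rule allows this.
\begin{enumerate}
\item $\mathsf{proj}$, $\mathsf{neg}$, $\mathsf{beta}$.
  Here $t$ is $\pi_i\,v$, $\mu\,v$ or $v\bullet s$, with $v$ canonical. As parts of
  $t$, the terms $v$ and $s$ are good. Then $u$ is a successor of $v$, so it is good.
\item $\mathsf{case}$.
  Here $t=\delta(\inj_i\,r)[x_1.s_1][x_2.s_2]$. The term $\inj_i\,r$ is good, hence
  so is its successor $r$. Then $u=s_i[x_i:=r]$ is a part of $t$, so it is good.
\item $\mathsf{abs}$.
  Here $t=v\absurd w$ with $v,w$ canonical and good, and
  $u=(r\bullet s)\absurd(s\bullet r)$, where $r$ is a part of $v$ and $s$ is a part
  of~$w$. So $r$ and $s$ are good. Their common level is smaller than the rank of
  $t$, and it is the rank of each of $r\bullet s$, $s\bullet r$ and~$u$. The first
  two of these terms are ready, hence good by minimality. Then $u$ is ready, hence
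  good by minimality.
\item $\mathsf{eta}$.
  Here $t=\IC_x.\,(u\bullet x)$. If $u$ is canonical then, having classical type, it
  is of the form $\IC_y.\,r$. In that case $u=\IC_x.\,r[y:=x]$ is also an internal
  $\mathsf{beta}$-reduct of $t$, so it is good. Otherwise the only successors of $u$
  are its reducts~$u'$. Each $u'$ is an $\mathsf{eta}$-reduct of
  $\IC_x.\,(u'\bullet x)$, which is an internal reduct of~$t$. So each $u'$ is good,
  and therefore $u$ is good.
  \qedhere
\end{enumerate}
\end{proof}

\begin{theorem}[Strong normalization]
\label{thm:sn}
Every term, open or closed, is strongly normalizing in $\lprk_\eta$, and hence in
$\lprk$.
\end{theorem}
\begin{proof}
We show by induction on $t$ that $t\sigma$ is good for every simultaneous
substitution $\sigma$ of good terms for finitely many variables. If $t$ is a
variable, then $t\sigma$ is a variable or a value of $\sigma$, so it is good.
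Otherwise, rename the bound variables of $t$ away from~$\sigma$. Every part of
$t\sigma$ has the form $r\sigma$ or $(r\sigma)[x:=s]=r(\sigma,x:=s)$, where $r$ is an
immediate subterm of $t$ and $s$ is good. These terms are good by the induction
hypothesis, so $t\sigma$ is good by Lem.~\ref{lem:closure}. Taking $\sigma$ empty,
every term is good, hence strongly normalizing.
\end{proof}

\begin{remark}
The difference between affirmation and denial matters only in Lem.~\ref{lem:fix},
where it lets us compose two inclusion-reversing maps. It cannot be dropped: if
$\alpha^\oplus$ and $\alpha^\ominus$ were one type, then
$\omega=\IC_x.\,(x\bullet x)$ would be a term, and $\omega\bullet\omega$ would
reduce to itself.
\end{remark}

\section{Kripke Completeness of $\PRK$}
\label{sec:kripke}

In this section we recall the semantics of~\cite{BF21} (Def.~\ref{def:kripke}) and
prove completeness (Thm.~\ref{thm:complete}). The counter-model consists of a
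single theory with Boolean valuations above it, which are supplied by
Lem.~\ref{lem:valuation}.

\begin{definition}[Kripke models and forcing]
\label{def:kripke}
A \emph{Kripke model} is a partially ordered set of worlds $w$, with sets $V_w^+$
and $V_w^-$ of propositional variables that grow with~$w$. It must satisfy
\emph{stabilization}: for all $w$ and $\alpha$ there is $w'\geq w$ such that $\alpha$
lies in exactly one of $V_{w'}^+$ and $V_{w'}^-$. \emph{Forcing} is defined by
recursion on the level, with strong types before classical ones:
\begin{enumerate}
\item $w$ forces $\alpha^\pm$ iff $\alpha\in V_w^\pm$.
\item $w$ forces a product or a negation iff it forces all its components, and a
  sum iff it forces some component.
\item $w$ forces $\cl S$ iff no $w'\geq w$ forces $S^\sim$.
\end{enumerate}
\end{definition}

Erasing the terms in Def.~\ref{def:terms} leaves the natural deduction rules of
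$\PRK$. Thus, for a possibly infinite set $\Gamma$ of propositions, $\Gamma\vdash P$
means that there is a term of type $P$ whose free variables have types in~$\Gamma$.
We use three derived rules:
\begin{itemize}
\item[(a)] If $\Gamma\vdash P$ then $\Gamma\vdash\cl P$. For strong $P$, use
  $\IC_x.\,t$ with $x$ fresh.
\item[(b)] If $\Gamma\vdash P$ and $\Gamma\vdash P^\sim$ then $\Gamma\vdash Q$. Use
  $t\absurd s$ or $t\bowtie s$.
\item[(c)] If $P$ is classical and $\Gamma,P^\sim\vdash P$ then $\Gamma\vdash P$. Use
  $\IC_x.\,(t\bullet x)$.
\end{itemize}
Call a set \emph{$P$-maximal} if it is maximal among those that do not derive~$P$.
Derivations are finite, so by Zorn's lemma every set that does not derive $P$ lies in
a $P$-maximal set~$\Delta$. Such a set is closed under deduction, by substitution,
and $\Delta,Q\vdash P$ whenever $Q\notin\Delta$.

For a Boolean valuation $v$, let $T_v$ consist of $A^+$ and $A^\oplus$ for each $A$
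true under $v$, and of $A^-$ and $A^\ominus$ for each $A$ false under~$v$. By the
truth tables, membership in $T_v$ obeys clause~2 of Def.~\ref{def:kripke}.

\begin{lemma}[Valuations]
\label{lem:valuation}
If $P$ is classical and $\Gamma\nvdash P$, then
$\Gamma\cup\{P^\sim\}\subseteq T_v$ for some~$v$.
\end{lemma}
\begin{proof}
Let $M\supseteq\Gamma$ be $P$-maximal. Then $P^\sim\in M$, since otherwise
$M,P^\sim\vdash P$ and (c) gives $M\vdash P$. Let $v$ make $\alpha$ true iff
$\alpha^\oplus\in M$.

We claim that every classical $\cl S\in T_v$ lies in $M$, by induction on the level.
For $\alpha^\oplus$ this is the definition of~$v$. If $\alpha^\ominus\in T_v$ then
$\alpha^\oplus\notin M$, so $M,\alpha^\oplus\vdash P$. Since $P^\sim\in M$, rule (b)
gives $M,\alpha^\oplus\vdash\alpha^\ominus$, and (c) gives $\alpha^\ominus\in M$. If
$S$ is not atomic then, as $S\in T_v$, the premises of some introduction rule for $S$
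lie in~$T_v$. They lie in $M$ by the induction hypothesis. So $S\in M$, and
$\cl S\in M$ by~(a).

If some $Q\in M$ were outside $T_v$, then $M$ would contain $\cl Q$ by (a) and
$(\cl Q)^\sim$ by the claim, so $M\vdash P$ by~(b). Hence $M\subseteq T_v$.
\end{proof}

\begin{theorem}[Completeness]
\label{thm:complete}
If, in every Kripke model, every world that forces all of $\Gamma$ also forces $P$,
then $\Gamma\vdash P$.
\end{theorem}
\begin{proof}
Suppose that $\Gamma\nvdash P$, and let $\Delta\supseteq\Gamma$ be $P$-maximal. Take as
worlds $\Delta$ and all the sets $T_v\supseteq\Delta$, ordered by inclusion, with
$V_w^\pm=\{\alpha\mid\alpha^\pm\in w\}$. By (b), $\Delta$ does not derive both
$\alpha^\oplus$ and $\alpha^\ominus$, so by Lem.~\ref{lem:valuation} it lies in
some~$T_v$. Thus every world lies below a world $T_v$, and stabilization holds.

It suffices to check that membership obeys the three clauses of forcing. Then each
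world forces exactly its members, so $\Delta$ forces $\Gamma$ but not~$P$.

Clause~1 holds by definition. Clause~2 is known for the worlds~$T_v$. For $\Delta$ it
follows from closure under the introduction and elimination rules. In particular, if a
sum $S$ were in $\Delta$ and neither component were, then $\Delta,S_i\vdash P$ for
$i=1,2$, and elimination would give $\Delta\vdash P$.

For clause~3, suppose first that $\cl S\in w$. No world $w'\supseteq w$ contains
$S^\sim$, since some $T_v$ would then contain both $\cl S$ and~$S^\sim$. Suppose now
that $\cl S\notin w$. If $w=T_v$, then $w$ itself contains~$S^\sim$. If $w=\Delta$, then
$\Delta\nvdash\cl S$, and Lem.~\ref{lem:valuation} gives a world $T_v\supseteq\Delta$
that contains $(\cl S)^\sim$, hence~$S^\sim$.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

We have obtained {\bf strong normalization} (Thm.~\ref{thm:sn}) of both $\lprk$ and
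$\lprk_\eta$ from a {\bf fixed point} (Lem.~\ref{lem:fix}) and one {\bf closure}
property (Lem.~\ref{lem:closure}). We have also proved {\bf completeness}
(Thm.~\ref{thm:complete}), with counter-models whose chains have at most two worlds.

\medskip
\noindent{\bf Future Work.}
Both lemmas of Section~\ref{sec:sn} use that components have smaller level. This fails
for second-order quantifiers, so our argument does not give the more general
normalization theorem of~\cite{BF23}. We do not know how much of the simplification
survives in that setting.

\medskip
\noindent{\bf Related Work.}
Our normalization proof belongs to Tait's method~\cite{Tait}, and the induction in
Thm.~\ref{thm:sn} is the usual one. Judging introductions by their subproofs and other
proofs by their reducts is due to Prawitz~\cite{Prawitz}. Lemmas stating that a term is
computable when its arguments are computable are familiar from termination proofs for
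path orderings; see~\cite{BJR}. Resolving a circular definition of reducibility by a
monotone fixed point goes back to Mendler~\cite{Mendler}, and Barbanera and
Berardi~\cite{BB} use a fixed point for the mutually dual types of their symmetric
calculus.

The closest work is~\cite{BF23}, which already interprets the classical modes of $\lprk$
by fixed points. Even without quantifiers, that approach requires a lattice of
candidates, an operation on candidates for each connective, an orthogonality property to
handle absurdity, and an adequacy argument for each typing rule. What we add is
Def.~\ref{def:parts}, which makes this apparatus unnecessary. The fixed point is taken
among arbitrary sets of terms, the connectives receive no separate interpretations, and
introductions, eliminations, absurdity and $\eta$ share a single induction.

David and Nour give an arithmetical normalization proof for simple types with positive
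recursive equations~\cite{DN07}, and extend the result to products and sums by
translation~\cite{DN10}. This offers an alternative to Mendler's theorem at the end of
the route taken in~\cite{BF21}. It uses weaker logical principles than our fixed point,
but it is longer, and the translation of $\lprk$ would still be needed.

Section~\ref{sec:kripke} uses the standard Lindenbaum construction, and rules (a)--(c)
appear in~\cite{BF21}. The completeness proof there takes all prime theories as worlds
and depends on a projection lemma, proved by transforming derivations rule by rule.
Placing only Boolean valuations above the root removes the need for that lemma.

\end{document}
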